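\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}

\begin{document}
\title[Capillary isoperimetric inequality in the hyperbolic space]{The capillary isoperimetric inequality outside convex sets in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we show that a drop resting on any convex set in the hyperbolic space has at least the capillary energy of an umbilical cap of the same volume on a totally geodesic hyperplane. The inequality is valid in all dimensions, for all volumes and for all contact angles $\theta\in(0,\pi)$, and the convex set need not be smooth. Equality forces the drop to be such a cap, sitting on a flat part of the boundary. As an application, caps have the least free area among all drops with given volume and wetted area.
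\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\geq2$. We identify the hyperbolic space $\HH^{n+1}$ with the Poincar\'e half-space model
\[
\left(\R^{n+1}_+,\frac{1}{z^2}\delta\right),\qquad z=x_{n+1},
\]
where $\delta$ is the Euclidean metric. Unless stated otherwise, convexity and boundedness refer to the hyperbolic metric, and $|\cdot|$, applied to a set, is its hyperbolic volume or area.

Let $K\subset\HH^{n+1}$ be a closed convex set with nonempty interior. A \textit{drop} outside $K$ is a set $\Omega\subset\HH^{n+1}\setminus K$ of finite perimeter with $0<|\Omega|<\infty$. Its reduced boundary consists of the free part $\Sigma=\partial^*\Omega\setminus K$ and the wetted part $T=\partial^*\Omega\cap\partial K$. For $\theta\in(0,\pi)$, its \textit{capillary energy} is
\[
J_\theta(\Omega)=|\Sigma|-\cos\theta\,|T|.
\]
Smooth critical points of $J_\theta$ at fixed volume are bounded by hypersurfaces of constant mean curvature (CMC) which meet $\partial K$ at the angle $\theta$.

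Much is known when the supporting hypersurface is umbilical. Following the Euclidean work of Jia, Xia and Zhang \cite{JXZ}, Chen and Pyo \cite{CP} obtained Heintze-Karcher type inequalities and Alexandrov type theorems in $\HH^{n+1}$ for $\theta\leq\frac\pi2$; see also \cite{HWXZ}. Stable capillary hypersurfaces were classified by Wang and Xia \cite{WX} in geodesic balls, and by Guo, Wang and Xia \cite{GWX} on horospheres. Mei and Weng \cite{MW} proved Alexandrov-Fenchel inequalities in a hyperbolic half-space. These results single out the umbilical caps among drops on one fixed, symmetric support. It is natural to ask whether the caps remain optimal when the support is allowed to vary.

In Euclidean space the answer is known. Write
\[
B_\theta=\{q\in\R^{n+1}:|q|<1,\ q_1>\cos\theta\},
\]
and let $\omega_\theta$ be its Lebesgue measure. Fusco, Julin, Morini and Pratelli \cite{FJMP} proved the following.

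\begin{thmA}
Every drop outside a closed convex set of the Euclidean space $\R^{n+1}$ satisfies
\[
|\Sigma|-\cos\theta\,|T|\geq(n+1)\,\omega_\theta^{\frac1{n+1}}|\Omega|^{\frac n{n+1}},
\]
where areas and volume are Euclidean. Equality holds only for spherical caps on a flat part of the boundary.
\end{thmA}

The case $\theta=\frac\pi2$ is the relative isoperimetric inequality of Choe, Ghomi and Ritor\'e \cite{CGR}; see also \cite{FM,LWW}. Recently, Anastasi, Julin and Morini \cite{AJM} gave a shorter proof of the inequality in Theorem A, which covers anisotropic energies.

In nonpositive curvature, Choe and Ritor\'e \cite{CR} settled the case $\theta=\frac\pi2$ in Cartan-Hadamard $3$-manifolds, including $\HH^3$. Choe \cite{Choe} obtained it with the Euclidean constant in dimension $4$. Without an obstacle, the isoperimetric comparison for Cartan-Hadamard manifolds has lately been established in all dimensions \cite{OAI}. For $\theta\neq\frac\pi2$, we know of no earlier sharp inequality outside general convex sets of $\HH^{n+1}$. We will prove the full hyperbolic counterpart of Theorem A.

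Put $R=\sin\theta$ if $\theta\leq\frac\pi2$, and $R=1$ if $\theta\geq\frac\pi2$. For $H>R$, consider
\[
C_{\theta,H}=B_\theta+HE_{n+1}\subset\R^{n+1}_+ ,
\]
where $E_{n+1}$ is the last coordinate vector. The \textit{base} of this domain is a geodesic disk in the totally geodesic hyperplane $\{x_1=\cos\theta\}$. The rest of its boundary is umbilical with principal curvature $H$, and meets that hyperplane at the angle $\theta$. We call any isometric image of $C_{\theta,H}$ a \textit{$\theta$-cap}. Up to isometry there is exactly one $\theta$-cap of each volume $v>0$. We denote its energy by $I_\theta(v)$.

\begin{thm}\label{main}
Let $K\subset\HH^{n+1}$ be a closed convex set with nonempty interior, and let $\theta\in(0,\pi)$. Then every drop $\Omega$ outside $K$ satisfies
\begin{equation}\label{mainineq}
|\Sigma|-\cos\theta\,|T|\geq I_\theta(|\Omega|).
\end{equation}
\end{thm}

We also determine the equality case, with no further assumption on $K$ or $\Omega$.

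\begin{thm}\label{rigid}
Equality holds in \eqref{mainineq} if and only if $\Omega$ is, up to a null set, a $\theta$-cap whose base is contained in $\partial K$.
\end{thm}

Since all angles are covered, the angle can be removed from the statement.

\begin{thm}\label{wetted}
Let $K$ be as above, and let $\Omega$ be a drop outside $K$ with $|T|>0$. There is a cap with volume $|\Omega|$ and base area $|T|$, and its free area is at most $|\Sigma|$. Equality holds if and only if $\Omega$ is, up to a null set, an isometric copy of this cap with base in $\partial K$.
\end{thm}

The next corollary gives two explicit bounds. The first is sharp for small drops and the second for large ones.

\begin{cor}\label{explicit}
In the situation of Theorem \ref{main},
\[
J_\theta(\Omega)>(n+1)\,\omega_\theta^{\frac1{n+1}}|\Omega|^{\frac n{n+1}}
\qquad\text{and}\qquad
J_\theta(\Omega)>nR\,|\Omega|.
\]
\end{cor}

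\begin{rem}
For $\theta=\frac\pi2$, Theorem \ref{main} says that geodesic half-balls have the least relative perimeter outside convex sets of $\HH^{n+1}$. Our model support is always totally geodesic. We do not treat the finer comparison of uniformly convex obstacles with equidistant hypersurfaces or horospheres.
\end{rem}

The Euclidean proofs use a linear structure in which $K$ is convex and angles are measured correctly. The Klein model has only the first property, and the half-space model has only the second. We work in the half-space model, where the \textit{Euclidean} parallel hypersurfaces of $K$ turn out to be convex in the \textit{hyperbolic} sense. We project the volume of $\Omega$ to one of them and couple it optimally with a measure on a Euclidean ball. This measure is built from a radial density $\varrho\leq1$ whose line integrals are the lengths of the chords of $B_\theta$ in the $q_1$-direction. A monotone rearrangement on each normal ray then produces a vector field. The bound $\varrho\leq1$ makes the curvature of $K$ enter its divergence with a favorable sign.

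The use of a triangular transport together with the divergence theorem goes back to Knothe \cite{Knothe} and Gromov \cite{Gromov}. Transport between a hypersurface and a ball, and the weight $(1-|q|^2)^{-1/2}$ from which $\varrho$ is built, come from Brendle and Eichmair \cite{BE,BE2}, following Brendle \cite{Brendle}. Euclidean transport in the half-space model was used by Kolesnikov \cite{Kol} for a non-sharp isoperimetric inequality. The idea of adapting the supporting functions to the obstacle is taken from \cite{AJM}.

The paper is arranged as follows. Section 2 contains the facts we need about caps and convex sets. In Section 3, we construct the vector field. Theorem \ref{main} and Corollary \ref{explicit} are proved in Section 4, and Theorems \ref{rigid} and \ref{wetted} in Section 5. The Appendix justifies an integration by parts.

\section{Preliminaries}
From now on, vectors, their lengths and inner products, unit normals, the derivative $D$ and the Hausdorff measure $\Hn$ are Euclidean. We write $v_z=v\cdot E_{n+1}$ and $c=\cos\theta$. The hyperbolic volume and area elements are
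\[
d\Omega=z^{-n-1}dx,\qquad dA=z^{-n}d\Hn .
\]
A hypersurface with unit normal $\nu$ has hyperbolic shape operator
\begin{equation}\label{shape}
z\,D\nu-\nu_z\,\mathrm{Id}.
\end{equation}
We refer to \cite{Maggi} for sets of finite perimeter.

\subsection{Umbilical caps and a radial density}
For $H>R$, set $\zeta(q)=H+q_z$. Then $\zeta\geq H-R>0$ both on $B_\theta$ and on the ball
\[
Q=\{q\in\R^{n+1}:|q|<R\}.
\]
Since $\divv(\zeta^{-n}q)=(nH+\zeta)\zeta^{-n-1}$, the divergence theorem gives
\begin{equation}\label{model}
|C_{\theta,H}|=\int_{B_\theta}\zeta^{-n-1}dq,\qquad
J_\theta(C_{\theta,H})=\int_{B_\theta}(nH+\zeta)\,\zeta^{-n-1}dq .
\end{equation}

\begin{lem}\label{caps}
The map $H\mapsto|C_{\theta,H}|$ is a decreasing diffeomorphism from $(R,\infty)$ onto $(0,\infty)$. Denote its inverse by $H(v)$. Then:
\begin{enumerate}[\normalfont(a)]
\item $I_\theta(0+)=0$, and $I_\theta'(v)=nH(v)>n(\omega_\theta/v)^{1/(n+1)}$.
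\item For fixed $v$, the base area $\tau(\theta)$ of the $\theta$-cap of volume $v$ is continuous in $\theta$. It tends to $\infty$ as $\theta\to0$, and to $0$ as $\theta\to\pi$.
\end{enumerate}
\end{lem}
\begin{proof}
The volume in \eqref{model} has negative derivative in $H$, and both integrals tend to $0$ as $H\to\infty$. For small $\varepsilon$, the set $B_\theta\cap\{R+q_z<\varepsilon\}$ has Lebesgue measure at least a constant times $\varepsilon^{(n+3)/2}$. Hence the volume tends to $\infty$ as $H\to R$. Differentiating \eqref{model} in $H$ gives $I_\theta'=nH$. Since $q_z$ has mean zero on $B_\theta$, Jensen's inequality gives $v>\omega_\theta H^{-n-1}$. This proves (a).

The base is a disk of hyperbolic radius $\rho$, where $\coth\rho=H/\sin\theta$. For fixed $v$, the number $H$ is continuous in $\theta$ by monotonicity. As $\theta\to\pi$ we have $H>1$, so $\rho\to0$. As $\theta\to0$ we have $\omega_\theta=O(\theta^{n+2})$ and $v\leq\omega_\theta(H-\sin\theta)^{-n-1}$. Thus $H/\sin\theta\to1$ and $\rho\to\infty$.
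\end{proof}

We next replace $B_\theta$ by a density which prefers no direction. Define
\begin{equation}\label{rho}
\varrho(q)=\frac1\pi\int_{\{s>c,\ s^2+|q|^2<1\}}\frac{ds}{\sqrt{1-|q|^2-s^2}},\qquad q\in\R^{n+1}.
\end{equation}

\begin{lem}\label{density}
The function $\varrho$ is continuous and positive on $Q$, vanishes outside $Q$, and satisfies $\varrho\leq1$. If $|N|=1$, $X\perp N$, $|X|\leq R$ and $b=\sqrt{1-|X|^2}$, then
\begin{equation}\label{line}
\int_\R\varrho(X+tN)\,dt=b-\max\{c,-b\}.
\end{equation}
Moreover, for every Borel function $\psi\geq0$ of one variable,
\begin{equation}\label{marginal}
\int_Q\psi(q_z)\varrho(q)\,dq=\int_{B_\theta}\psi(q_z)\,dq .
\end{equation}
\end{lem}
\begin{proof}
Recall that $\int_{-a}^a(a^2-t^2)^{-1/2}dt=\pi$ for all $a>0$. The first assertion follows from this and \eqref{rho}. For \eqref{line}, insert \eqref{rho} and integrate in $t$ first. The result is the length of $\{s>c:s^2<b^2\}$, and $b\geq c$ by the choice of $R$. When $N$ is the first coordinate vector, this is the length of the chord of $B_\theta$ above $X$. Fubini's theorem then gives \eqref{marginal}.
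\end{proof}

\subsection{Convex sets in the Poincar\'e half-space model}
In this subsection, $K$ is a compact convex set with nonempty interior. Let $U=\R^{n+1}_+\setminus K$, let $d$ be the Euclidean distance to $K$, and put $K_\varepsilon=\{d\leq\varepsilon\}$. Fix $0<r_0<\min_Kz$, and set $\Gamma=\{d=r_0\}$.

\begin{lem}\label{convex}
The function $d$ is locally $C^{1,1}$ in $U$. Write $N=Dd$.
\begin{enumerate}[\normalfont(a)]
\item Let $x\in U$ and $y=x-d(x)N(x)\in\partial K$. The totally geodesic hyperplane through $y$ with normal $N(x)$ supports $K$. Also $d(y+sN(x))=s$ for all $s>0$ such that $y+sN(x)\in\R^{n+1}_+$.
\item The Euclidean shape operator $S=DN$ of $\Gamma$ satisfies, almost everywhere on $\Gamma$,
\[
\frac{N_z}{z}\,\mathrm{Id}\leq S\leq\frac1{r_0}\,\mathrm{Id}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $y$ be a Euclidean nearest point of $K$ to $x$, and put $N=(x-y)/|x-y|$. The geodesic from $y$ to any point of $K$ stays in $K$, so its initial vector has nonpositive product with $N$. Hence the totally geodesic hyperplane $P$ through $y$ with normal $N$ supports $K$.

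Now $P$ is part of a vertical hyperplane, or of a sphere with center $o\in\{z=0\}$. Let $d_P$ be the signed Euclidean distance to this hyperplane or sphere, positive on the side of $N$. It is smooth in $\R^{n+1}_+$, and in every case
\[
D^2d_P=\frac{\partial_zd_P}{z}\,(\mathrm{Id}-Dd_P\otimes Dd_P).
\]
Since $d_P$ is $1$-Lipschitz and nonpositive on $K$, we have
\[
d_P\leq d\leq|\cdot-y|.
\]
The ray $y+sN$ can leave $\R^{n+1}_+$ only at $o$. Therefore the three functions agree along it, which proves (a). At each point of $U$, we have squeezed $d$ between two smooth functions with locally uniform bounds on their Hessians. So $d$ is locally $C^{1,1}$. Comparing the level sets of the three functions gives (b).
\end{proof}

By Lemma \ref{convex}, the normal rays foliate $U$, and each of them crosses the compact $C^{1,1}$ hypersurface $\Gamma$ once. We use the locally bi-Lipschitz coordinates
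\[
x=p+rN(p),\qquad p\in\Gamma,\quad r=d(x)-r_0>-r_0 .
\]
Along a ray, $z=z(p)+rN_z$. By Lemma \ref{convex}(b), the operator $G=\mathrm{Id}+rS(p)$ is positive definite on almost every ray. We have $dx=\det G\,d\Hn(p)\,dr$, and $Dp=G^{-1}$ on $N^\perp$. Furthermore,
\begin{equation}\label{key}
zS-N_zG=z(p)S-N_z\,\mathrm{Id}\geq0 .
\end{equation}
In view of \eqref{shape}, this says that the level sets of $d$ are convex in $\HH^{n+1}$.

\begin{lem}\label{trace}
Let $\Omega$ be a bounded drop outside $K$. Then $|\Omega\cap\partial K_\varepsilon|\to|T|$ as $\varepsilon\to0$ outside a null set of values.
\end{lem}
\begin{proof}
For almost every $\varepsilon$, the perimeter of $\Omega\setminus K_\varepsilon$ is $|\Sigma\setminus K_\varepsilon|+|\Omega\cap\partial K_\varepsilon|$. Lower semicontinuity gives $|T|\leq\liminf|\Omega\cap\partial K_\varepsilon|$. The same argument, applied to the complement of $K\cup\Omega$ in a large geodesic ball, gives
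\[
|\partial K|-|T|\leq\liminf\big(|\partial K_\varepsilon|-|\Omega\cap\partial K_\varepsilon|\big).
\]
Almost every point of $\partial K$ has a tangent plane, and so is the foot of exactly one ray. The area formula for the maps $p\mapsto p+(\varepsilon-r_0)N(p)$ therefore shows that $|\partial K_\varepsilon|\to|\partial K|$. The lemma follows.
\end{proof}

\section{A vector field adapted to the convex set}
Let $K$ be compact, and let $\Omega$ be a bounded drop outside $K$. We fix $H=H(|\Omega|)$.

\subsection{The tangential part}
For $p\in\Gamma$, let $\Omega_p=\{r>-r_0:p+rN\in\Omega\}$, and put
\[
m(p)=\int_{\Omega_p}z^{-n-1}\det G\,dr .
\]
By \eqref{model} and \eqref{marginal}, the measures $m\,d\Hn$ on $\Gamma$ and $\varrho\,\zeta^{-n-1}dq$ on $Q$ both have mass $|\Omega|$.

Let $u$ be the restriction to $\Gamma$ of a Euclidean convex function. In graph charts, $u$ is semiconvex. By Alexandrov's theorem it has, almost everywhere, a gradient $X$ and a symmetric Hessian $M$ with respect to the metric induced by $\delta$.

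\begin{prop}\label{transport}
There are such a function $u$, with $|X|\leq R$, and intervals $A_p\subset\R$, such that for almost every $p$,
\[
X+tN\in Q\quad\text{and}\quad M+tS\geq0\qquad\text{for }t\in A_p .
\]
Moreover, the weights
\[
w_p(t)=\mathbf 1_{A_p}(t)\,(\varrho\,\zeta^{-n-1})(X+tN)\,\det(M+tS)
\]
satisfy
\begin{equation}\label{mass}
\int_\R w_p\,dt=m(p)\quad\text{for almost every }p,
\end{equation}
and, for every Borel function $\psi\geq0$ on $Q$,
\begin{equation}\label{push}
\int_\Gamma\int_\R\psi(X+tN)\,w_p(t)\,dt\,d\Hn=\int_Q\psi\,\varrho\,\zeta^{-n-1}dq .
\end{equation}
\end{prop}
\begin{proof}
The measure $\varrho\,\zeta^{-n-1}dq$ is absolutely continuous. By Brenier's theorem (see \cite[Chapter 2]{Villani}), there are potentials
\[
u(p)=\max_{q\in\overline Q}\big(q\cdot p-\varphi(q)\big),\qquad
\varphi(q)=\max_{p\in\Gamma}\big(q\cdot p-u(p)\big)
\]
such that $D\varphi$ pushes this measure forward to $m\,d\Hn$. The first formula extends $u$ to a Euclidean convex, $R$-Lipschitz function. For almost every $q$, the point $D\varphi(q)$ is the only minimum point of $p\mapsto u(p)-q\cdot p$ on $\Gamma$.

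Suppose that $\Gamma$ and $u$ are twice differentiable at $p$. If $p$ is a minimum point for some $q\in Q$, then $q=X+tN$ for some $t$, and $M+tS\geq0$. Let $A_p$ be the set of these $t$. It is an interval, since the set of such $q$ is Euclidean convex.

Up to a null set, $\Gamma$ is a countable disjoint union of Borel sets on which $X$ is Lipschitz \cite[3.1.8]{Federer}. The exceptional set has zero $m\,d\Hn$-measure, so $D\varphi(q)$ avoids it for almost every $q\in Q$. On each piece, the map $(p,t)\mapsto X+tN$ has Jacobian $|\det(M+tS)|$. The area formula gives
\[
\int_\Gamma\int_\R\Psi(p,X+tN)\,w_p(t)\,dt\,d\Hn=\int_Q\Psi(D\varphi(q),q)\,\varrho\,\zeta^{-n-1}dq
\]
for every Borel function $\Psi\geq0$. Functions of $p$ alone give \eqref{mass}, and functions of $q$ alone give \eqref{push}.
\end{proof}

\subsection{The normal part}
Fix $p$ as in Proposition \ref{transport}, with $m(p)>0$. The function $\det(M+tS)^{1/n}$ is concave on $A_p$ and not identically zero. Hence $w_p$ is continuous and positive in the interior of $A_p$. By \eqref{mass}, we can define $f(p,r)\in\overline{A_p}$ through
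\begin{equation}\label{deff}
\int_{-\infty}^{f(p,r)}w_p\,dt=\int_{\Omega_p\cap(-\infty,r)}z^{-n-1}\det G\,dr' .
\end{equation}
With $b=\sqrt{1-|X|^2}$, set
\begin{equation}\label{defF}
F(p,r)=b-\int_{f(p,r)}^\infty\varrho(X+tN)\,dt .
\end{equation}
If $m(p)=0$, set $F(p,r)=b$. In both cases, $F$ is continuous and nondecreasing in $r\in\R$. Our vector field is
\[
Z=X+FN ,
\]
where $X$ and $N$ are constant along the rays. Almost everywhere in $\Omega$, we also write $q=X+fN$ and $\zeta=H+q_z$. Finally, let
\begin{equation}\label{defD}
\D=z\Big(\partial_rF+\tr\big(G^{-1}(M+FS)\big)\Big)-nZ_z ,
\end{equation}
where $\partial_rF$ is the pointwise derivative. If $X$ and $F$ are Lipschitz, then $\D=z^{n+1}\divv(z^{-n}Z)$.

\begin{prop}\label{field}
The following hold.
\begin{enumerate}[\normalfont(a)]
\item On almost every ray, $|Z|\leq1$ and $F\geq\cos\theta$.
\item $\int_\Omega(nH+\zeta)\,d\Omega=I_\theta(|\Omega|)$.
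\item Almost everywhere in $\Omega$, we have $\D\geq nH+\zeta$. Where equality holds,
\begin{equation}\label{eqcase}
\partial_rF=\frac\zeta z,\qquad M+FS=\frac{H+Z_z}{z}\,G .
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{line}, we have $\max\{c,-b\}\leq F\leq b$. This is (a).

By \eqref{deff}, the map $f(p,\cdot)$ pushes the measure $z^{-n-1}\det G\,dr$ on $\Omega_p$ forward to $w_p\,dt$. Hence \eqref{push}, \eqref{marginal} and \eqref{model} give
\[
\int_\Omega(nH+\zeta)\,d\Omega=\int_Q(nH+\zeta)\,\varrho\,\zeta^{-n-1}dq=I_\theta(|\Omega|).
\]

To prove (c), we rewrite \eqref{defD} as
\begin{equation}\label{split}
\begin{aligned}
\D={}&z\Big(\partial_rF+\tr\big(G^{-1}(M+fS)\big)\Big)-nq_z\\
&+(F-f)\tr\big(G^{-1}(zS-N_zG)\big).
\end{aligned}
\end{equation}
Since $\varrho\leq1$, and $\varrho(X+tN)=0$ for $t\geq b$, the integral in \eqref{defF} is at most $b-f$. Thus $F\geq f$. By \eqref{key}, the last term of \eqref{split} is nonnegative.

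For almost every $r\in\Omega_p$, the value $f(p,r)$ lies in the interior of $A_p$. Differentiating \eqref{deff} and \eqref{defF} there, we get
\[
w_p(f)\,\partial_rf=z^{-n-1}\det G,\qquad\partial_rF=\varrho(q)\,\partial_rf .
\]
Consequently,
\[
\partial_rF\cdot\det\big(G^{-1}(M+fS)\big)=\Big(\frac\zeta z\Big)^{n+1}.
\]
The operator $G^{-1}(M+fS)$ is similar to a nonnegative symmetric one. The arithmetic-geometric mean inequality and \eqref{split} now yield
\[
\D\geq(n+1)\zeta-nq_z=nH+\zeta .
\]
Equality requires $\partial_rF=\zeta/z$, $M+fS=(\zeta/z)G$ and $(F-f)(zS-N_zG)=0$. Since $\zeta+(F-f)N_z=H+Z_z$, these identities imply \eqref{eqcase}.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{explicit}}
We keep the setting of Section 3. Let $\nu$ be the outer unit normal of $\Omega$, and split $\Sigma$ into
\[
\Sigma'=\Sigma\cap\{\nu\cdot N\neq0\},\qquad\Sigma''=\Sigma\cap\{\nu\cdot N=0\}.
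\]
Near a point $x\in U$, the quantity $|p(x')-p(x)|$ is comparable to the Euclidean distance from $x'$ to the ray through $x$. So the tangential Jacobian of $p:\Sigma\to\Gamma$ is positive almost everywhere on $\Sigma'$, and zero almost everywhere on $\Sigma''$. By the area formula, $p(\Sigma'')$ is null, and the preimage in $\Sigma'$ of a null set is null. In particular, $Z$ is defined almost everywhere on $\Sigma'$.

Although $Z$ need not be continuous, the singular part of its divergence is nonnegative. This leads to the next lemma, which is proved in the Appendix.

\begin{lem}\label{green}
For almost every $\varepsilon\in(0,r_0)$,
\[
\int_{\Omega\setminus K_\varepsilon}\D\,d\Omega\leq\int_{\Sigma'\setminus K_\varepsilon}Z\cdot\nu\,dA+|\Sigma''\setminus K_\varepsilon|-\int_{\Omega\cap\partial K_\varepsilon}F\,dA .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Omega$ is bounded. Intersecting $K$ with a large closed geodesic ball changes neither $\Sigma$ nor $T$, so we may assume that $K$ is compact. Choose $\varepsilon_j\to0$ along which Lemmas \ref{trace} and \ref{green} hold. Since $\D>0$ in $\Omega$, we can pass to the limit in Lemma \ref{green}. With Proposition \ref{field}(b), we obtain
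\begin{equation}\label{deficit}
\begin{aligned}
J_\theta(\Omega)-I_\theta(|\Omega|)\geq{}&\int_\Omega(\D-nH-\zeta)\,d\Omega+\int_{\Sigma'}(1-Z\cdot\nu)\,dA\\
&+\limsup_{j\to\infty}\int_{\Omega\cap\partial K_{\varepsilon_j}}(F-c)\,dA .
\end{aligned}
\end{equation}
By Proposition \ref{field}, all three integrands are nonnegative. This proves \eqref{mainineq} for bounded drops.

In general, let $\mathcal B_t$ be the geodesic ball of radius $t$ about a fixed point. As $|\Omega|<\infty$, there are radii $t_j\to\infty$ with $|\Omega\cap\partial\mathcal B_{t_j}|\to0$ and $J_\theta(\Omega\cap\mathcal B_{t_j})\to J_\theta(\Omega)$. The theorem follows from the continuity of $I_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Integrate the inequalities $I_\theta'>n(\omega_\theta/v)^{1/(n+1)}$ and $I_\theta'>nR$ from Lemma \ref{caps}, and apply Theorem \ref{main}. The caps $C_{\theta,H}$ with $H\to\infty$ and with $H\to R$ show that the two constants are optimal.
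\end{proof}

\section{Proofs of Theorem \ref{rigid} and Theorem \ref{wetted}}
We first record what follows from Theorem \ref{main} alone.

\begin{prop}\label{extremal}
Suppose that $\Omega$ gives equality in \eqref{mainineq}. Then $\Omega$ is bounded, up to a null set. Moreover, $|T|$ and $|\Sigma|$ equal the base area and the free area of the $\theta$-cap of volume $|\Omega|$.
\end{prop}
\begin{proof}
Put $v=|\Omega|$ and $\mu(t)=|\Omega\setminus\mathcal B_t|$. For almost every $t$,
\[
J_\theta(\Omega)=J_\theta(\Omega\cap\mathcal B_t)+J_\theta(\Omega\setminus\mathcal B_t)+2\mu'(t).
\]
By Theorem \ref{main} and Lemma \ref{caps}(a), there is $c_0>0$ such that, for almost all large $t$,
\[
-2\mu'\geq I_\theta(\mu)+I_\theta(v-\mu)-I_\theta(v)\geq c_0\,\mu^{\frac n{n+1}} .
\]
Hence $\mu$ vanishes at a finite radius.

Let $C'$ be the $\theta'$-cap of volume $v$. Applying Theorem \ref{main} twice gives
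\[
J_{\theta'}(\Omega)\geq J_{\theta'}(C'),\qquad J_\theta(C')\geq J_\theta(\Omega).
\]
The sum of these inequalities is $(\cos\theta-\cos\theta')\big(|T|-\tau(\theta')\big)\geq0$. Letting $\theta'\to\theta$ from both sides, we find $|T|=\tau(\theta)$. The claim about $|\Sigma|$ follows from the equality of the energies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\Omega$ be a $\theta$-cap outside $K$ with base in $\partial K$. The hyperplane containing the base supports $K$, so $T$ is the base, and equality holds.

Conversely, assume equality. By Proposition \ref{extremal}, $\Omega$ is bounded, and we may again take $K$ compact. By Theorem \ref{main}, $\Omega$ minimizes perimeter under volume-preserving changes with compact support in $U$. We use the interior regularity theory for such sets \cite{GMT,Morgan}. It provides an open representative of $\Omega$ for which $\Sigma$ is a real analytic CMC hypersurface, and for which $(\partial\Omega\cap U)\setminus\Sigma$ is relatively closed and has Hausdorff dimension at most $n-7$. No regularity on $\partial K$ will be needed.

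All three terms on the right of \eqref{deficit} vanish. In particular, $Z=\nu$ almost everywhere on $\Sigma'$, and \eqref{eqcase} holds almost everywhere in $\Omega$.

\smallskip
\noindent\textbf{Step 1: Almost every nonempty $\Omega_p$ is an interval.}
Almost every ray meets $\partial\Omega\cap U$ only at points of $\Sigma'$ where $Z=\nu$. At such a point, $F=\nu\cdot N$ and $|F|=b>0$. So $F=-b$ where the ray enters $\Omega$, and $F=b$ where it leaves. Since $F$ is nondecreasing, the ray cannot enter again after leaving. Thus $\Omega_p$ is empty or an interval $(r_-,r_+)$. By continuity in $r$, the second identity in \eqref{eqcase} also holds at those endpoints which lie in $U$.

\smallskip
\noindent\textbf{Step 2: $\Sigma'$ is umbilical with principal curvature $H$.}
The map $p:\Sigma'\to\Gamma$ is locally bi-Lipschitz onto an open set. There $X=\nu-(\nu\cdot N)N$ is locally Lipschitz. Differentiate $\nu=X+(\nu\cdot N)N$ along a tangent vector $e$ of $\Sigma'$, and let ${}^\top$ denote projection to $N^\perp$. By \eqref{eqcase}, almost everywhere,
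\[
(D_e\nu)^\top=(M+FS)G^{-1}e^\top=\frac{H+\nu_z}{z}\,e^\top .
\]
The projection is injective on the tangent space of $\Sigma'$. Hence $z\,D\nu=(H+\nu_z)\mathrm{Id}$ almost everywhere, and by smoothness everywhere on $\Sigma'$. The claim follows from \eqref{shape}.

\smallskip
\noindent\textbf{Step 3: The contact angle.}
Let $\Gamma_0=\{p:r_-=-r_0\}$, and let $a(p)$ be the value of $z^{-n}\det G$ at $r=-r_0$. Lemma \ref{trace}, the last term of \eqref{deficit} and dominated convergence give
\[
\int_{\Gamma_0}a\,d\Hn=|T|>0,\qquad\int_{\Gamma_0}\big(F(p,-r_0)-c\big)\,a\,d\Hn=0 .
\]
We can therefore fix a ray which has all the almost everywhere properties above, and on which
\[
r_-=-r_0,\qquad F(p,r_-)=c,\qquad F(p,r_+)=b .
\]
Let $y\in\partial K$ be its foot, and let $x^*=y+hN\in\Sigma'$ be its exit point. Put $\kappa=N_z$ and $\zeta_0=H+X_z$. When $\kappa=0$, the formulae below are read as limits.

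On $(r_-,r_+)$, the function $f$ is $C^1$. It runs through the whole interval $\{t:X+tN\in Q\}$, by \eqref{line} and \eqref{defF}. Using $\partial_rF=\zeta/z$ and \eqref{rho}, we find that the segment from $y$ to $x^*$ has hyperbolic length
\[
L=\int_{r_-}^{r_+}\frac{dr}z=\int_\R\frac{\varrho(X+tN)}{\zeta_0+\kappa t}\,dt=\int_c^b\frac{ds}{\sqrt{\zeta_0^2-\kappa^2(b^2-s^2)}} .
\]
Here the radicand is at least $(H-R)^2$ on $[c,b]$. The solution of
\[
s'=-\sqrt{\zeta_0^2-\kappa^2(b^2-s^2)},\qquad s(0)=b,
\]
is $s(l)=b\cosh\kappa l-\kappa^{-1}\zeta_0\sinh\kappa l$. Hence
\begin{equation}\label{angle}
b\cosh\kappa L-\frac{\zeta_0}\kappa\sinh\kappa L=\cos\theta .
\end{equation}

Let $P$ be the supporting hyperplane at $y$ given by Lemma \ref{convex}(a). Its Euclidean principal curvature with respect to $N$ is $k_0=\kappa/z(y)$. By Step 2, near $x^*$ the hypersurface $\Sigma$ lies in a Euclidean sphere or hyperplane $\mathcal S$. Its Euclidean principal curvature with respect to $\nu$ is $k_1=(\zeta_0+\kappa b)/z(x^*)$. The two centers are $y-N/k_0$ and $x^*-\nu/k_1$, and $\nu\cdot N=b$ at $x^*$. By the law of cosines, the two oriented Euclidean spheres meet at an angle with cosine
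\[
(1+k_0h)\,b-k_1h\Big(1+\frac{k_0h}2\Big),
\]
provided this number lies in $(-1,1)$. The formula is also valid for hyperplanes. Since $1+k_0h=z(x^*)/z(y)=e^{\kappa L}$, this number is the left side of \eqref{angle}. So the angle is $\theta$.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
Let $\mathcal S^+$ be the component of $\mathcal S\cap\{d_P>0\}\cap\R^{n+1}_+$ which contains $x^*$. It lies in $U$, and the singular set is too small to disconnect it. By analyticity, $\mathcal S^+\subset\partial\Omega$. In particular, $\mathcal S^+$ is relatively compact in $\HH^{n+1}$, so it is the whole of the connected set $\mathcal S\cap\{d_P>0\}$.

Thus the closure of $\mathcal S^+$ is a compact umbilical hypersurface with principal curvature $H$, which meets $P$ at the angle $\theta$. Make $P$ vertical by an isometry, and then translate and dilate. This shows that $\mathcal S^+$ and $P$ enclose an isometric copy $C$ of $C_{\theta,H}$.

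By Proposition \ref{extremal}, $|\Sigma|=|\mathcal S^+|$. Hence $\Omega$ has no perimeter inside $C$. Near $x^*$, the sets $\Omega$ and $C$ lie on the same side of $\mathcal S^+$, so $C\subset\Omega$ up to a null set. As $|C|=|\Omega|$, the two sets agree up to a null set. Finally, $|T|$ is the area of the base of $C$, and $\partial K$ is closed. Therefore the base is contained in $\partial K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wetted}]
Apply Lemma \ref{caps}(b) with $v=|\Omega|$ to find $\theta$ such that $\tau(\theta)=|T|$. For this angle, the wetted areas on the two sides of \eqref{mainineq} cancel, leaving the stated inequality. The equality case is Theorem \ref{rigid}.
\end{proof}

\section*{Appendix}
Here we prove Lemma \ref{green} by approximating $Z$ with Lipschitz fields.

Cover $\Gamma$ by finitely many graph charts, and choose a subordinate partition of unity consisting of restrictions of smooth functions. In each chart, mollify $u$ in the variable $p$, and mollify $F$ in $(p,r)$ with a product kernel, both at scale $1/k$. Patching the results gives $u_k\in C^{1,1}(\Gamma)$ and Lipschitz functions $F_k$ on $\Gamma\times\R$. Let $X_k$ and $M_k$ be the gradient and Hessian of $u_k$. These functions have the following properties.
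\begin{enumerate}[(i)]
\item We have $\sup|X_k|\leq1+o(1)$, and $M_k\geq-\Lambda\,\mathrm{Id}$ with $\Lambda$ independent of $k$. Also $X_k\to X$ and $M_k\to M$ almost everywhere.
\item We have $c\leq F_k\leq1$ and $\partial_rF_k\geq0$. Also $\liminf\partial_rF_k\geq\partial_rF$ almost everywhere.
\item For almost every $p$, we have $F_k(p,r)\to F(p,r)$ for all $r$.
\end{enumerate}
The bounds in (i) hold because $u$ is $1$-Lipschitz and semiconvex in each chart. The convergence holds because mollifications of a Radon measure converge almost everywhere to the density of its absolutely continuous part. The same fact gives (ii), since the distributional $r$-derivative of $F$ is a nonnegative measure which dominates the pointwise derivative. For (iii), let $p$ be a Lebesgue point of $F(\cdot,r)$ for every rational $r$. If $r_1<r<r_2$ with $r_1,r_2$ rational, monotonicity gives
\[
F(p,r_1)\leq\liminf F_k(p,r)\leq\limsup F_k(p,r)\leq F(p,r_2).
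\]
The continuity of $F(p,\cdot)$ now gives (iii).

The field $Z_k=X_k+F_kN$ is locally Lipschitz in $U$. The function
\[
\D_k=z^{n+1}\divv(z^{-n}Z_k)
\]
is given almost everywhere by \eqref{defD}, with $X_k$, $M_k$, $F_k$ in place of $X$, $M$, $F$. For almost every $\varepsilon$, the Gauss-Green formula on $\Omega\setminus K_\varepsilon$ reads
\[
\int_{\Omega\setminus K_\varepsilon}\D_k\,d\Omega=\int_{\Sigma\setminus K_\varepsilon}Z_k\cdot\nu\,dA-\int_{\Omega\cap\partial K_\varepsilon}F_k\,dA .
\]
The set $\Omega\setminus K_\varepsilon$ is relatively compact in $U$, so the positive operator $G^{-1}$ is bounded on it. By (i)--(iii), the functions $\D_k$ are uniformly bounded from below there, and $\liminf\D_k\geq\D$ almost everywhere. Hence Fatou's lemma applies to the left side.

On the right, $Z_k\to Z$ boundedly almost everywhere on $\Sigma'$, and $F_k\to F$ boundedly almost everywhere on $\partial K_\varepsilon$. On $\Sigma''$, we have $Z_k\cdot\nu=X_k\cdot\nu\leq1+o(1)$. Letting $k\to\infty$ proves Lemma \ref{green}. \qed

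\begin{thebibliography}{99}
\bibitem{AJM} G. Anastasi, V. Julin and M. Morini, \emph{The isoperimetric inequality for anisotropic capillarity outside convex sets}, arXiv:2612.14760.
\bibitem{Brendle} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021), 595--603.
\bibitem{BE} S. Brendle and M. Eichmair, \emph{Proof of the Michael-Simon-Sobolev inequality using optimal transport}, J. Reine Angew. Math. 804 (2023), 1--10.
\bibitem{BE2} S. Brendle and M. Eichmair, \emph{The isoperimetric inequality}, arXiv:2402.05429.
\bibitem{CP} Y. Chen and J. Pyo, \emph{Some rigidity results on compact hypersurfaces with capillary boundary in the hyperbolic space}, arXiv:2206.09062.
\bibitem{Choe} J. Choe, \emph{The double cover relative to a convex domain and the relative isoperimetric inequality}, J. Aust. Math. Soc. 80 (2006), 375--382.
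\bibitem{CGR} J. Choe, M. Ghomi and M. Ritor\'e, \emph{The relative isoperimetric inequality outside convex domains in $\R^n$}, Calc. Var. Partial Differential Equations 29 (2007), 421--429.
\bibitem{CR} J. Choe and M. Ritor\'e, \emph{The relative isoperimetric inequality in Cartan-Hadamard 3-manifolds}, J. Reine Angew. Math. 605 (2007), 179--191.
\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{FJMP} N. Fusco, V. Julin, M. Morini and A. Pratelli, \emph{The isoperimetric inequality for the capillary energy outside convex sets}, Geom. Funct. Anal. 36 (2026), 1457--1486.
\bibitem{FM} N. Fusco and M. Morini, \emph{Total positive curvature and the equality case in the relative isoperimetric inequality outside convex domains}, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 102.
\bibitem{GMT} E. Gonzalez, U. Massari and I. Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. 32 (1983), 25--37.
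\bibitem{Gromov} M. Gromov, \emph{Isoperimetric inequalities in Riemannian manifolds}, appendix to V. Milman and G. Schechtman, Asymptotic theory of finite dimensional normed spaces, Lecture Notes in Math. 1200, Springer, 1986.
\bibitem{GWX} J. Guo, G. Wang and C. Xia, \emph{Stable capillary hypersurfaces supported on a horosphere in the hyperbolic space}, arXiv:2111.02289.
\bibitem{HWXZ} Y. Hu, Y. Wei, C. Xia and T. Zhou, \emph{A Heintze-Karcher type inequality for capillary hypersurfaces in a hyperbolic half-space}, J. Funct. Anal. (2025).
\bibitem{Knothe} H. Knothe, \emph{Contributions to the theory of convex bodies}, Michigan Math. J. 4 (1957), 39--52.
\bibitem{Kol} A. V. Kolesnikov, \emph{On isoperimetric inequalities for log-convex measures}, arXiv:0805.1584.
\bibitem{LWW} L. Liu, G. Wang and L. Weng, \emph{The relative isoperimetric inequality for minimal submanifolds with free boundary in the Euclidean space}, J. Funct. Anal. 285 (2023), Paper No. 109945.
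\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\bibitem{MW} X. Mei and L. Weng, \emph{Alexandrov-Fenchel inequalities for capillary hypersurfaces in hyperbolic space}, arXiv:2406.07304.
\bibitem{Morgan} F. Morgan, \emph{Regularity of isoperimetric hypersurfaces in Riemannian manifolds}, Trans. Amer. Math. Soc. 355 (2003), 5041--5052.
\bibitem{OAI} OpenAI, \emph{Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity}, preprint (2026), github.com/openai/math.
\bibitem{Villani} C. Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.
\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019), 1845--1882.
\bibitem{JXZ} X. Jia, C. Xia and X. Zhang, \emph{A Heintze-Karcher type inequality for hypersurfaces with capillary boundary}, arXiv:2203.06931.
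\end{thebibliography}
\end{document}
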